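\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\dia}{\Diamond}
\newcommand{\VV}{\mathcal{V}}

\begin{document}
\title{On the rational closure of a set of generic pseudo-roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pseudo-roots determined by $n$ free non-commuting zeros are indexed by the arcs of the $n$-cube. Retakh and Saks described the diamond closure of a set $B$ of arcs, which is a lower bound for the set of pseudo-roots rationally generated by $B$. We prove, over any ground field, that this bound is exact whenever the diamond closure contains no three-dimensional cube, and whenever it has at most two components. In these cases we also determine all rational relations: the skew field generated by $B$ is free, with an explicit basis that can be exponentially large in $n$.

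This confirms a statement conjectured by Gelfand, Gelfand, Retakh and Wilson, and extends a theorem of Ramani to every characteristic. The case of arbitrary $B$ remains open; we reduce it to an inequality between dimensions of subspaces.
\end{abstract}

\maketitle

\section{Introduction}

Over a non-commutative ring, a polynomial $p=\sum p_it^i$ in a central variable $t$ may split into linear factors in many different ways. The elements $\xi$ for which $t-\xi$ appears in some factorization are the \emph{pseudo-roots} of $p$. Those that appear as the rightmost factor are the \emph{zeros}, the solutions of $p(\xi):=\sum p_i\xi^i=0$. Gelfand and Retakh \cite{GR} expressed a large family of pseudo-roots rationally in terms of zeros in generic position. The polynomial relations in this family were studied in \cite{GRW}, and the lattice of right factors in \cite{LL}.

Throughout the paper the zeros are as generic as possible. Let $k$ be any field and let $D$ be the free skew field over $k$ on $x_1,\dots,x_n$. For $A\subseteq[n]$, the polynomials in $D[t]$ that vanish at $x_l$ for all $l\in A$ are the left multiples of a monic polynomial $f_A$ of degree $|A|$. For $i\notin A$ we write $(A,i)$ for the arc $A\cup\{i\}\to A$ in the cover graph of the Boolean lattice $2^{[n]}$, and we call $i$ its \emph{direction}. This arc carries the pseudo-root $x_{A,i}$ of $f_{[n]}$ defined by
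$$f_{A\cup\{i\}}=(t-x_{A,i})f_A .$$
For a set $B$ of arcs, let $k(B)$ be the skew field generated by $k$ and the $x_e$ with $e\in B$. The \emph{rational closure} of $B$ is $\Phi(B)=\{e:x_e\in k(B)\}$.

For distinct $i,j\notin A$, the lower arcs $(A,i),(A,j)$ and the upper arcs $(A\cup\{j\},i)$, $(A\cup\{i\},j)$ form a \emph{diamond}. One has
\begin{equation}\label{eq:diamond}
x_{A\cup\{j\},i}=(x_{A,i}-x_{A,j})\,x_{A,i}\,(x_{A,i}-x_{A,j})^{-1},
\end{equation}
and a similar formula recovers the lower pair from the upper pair. The \emph{diamond closure} $\dia(B)$ is the smallest superset of $B$ that contains a diamond whenever it contains its lower or its upper pair. Thus $\dia(B)\subseteq\Phi(B)$.

\begin{example}\label{ex:GGRW}
Let $n=3$ and $B=\{(\{1,2\},3),\,(\{3\},2),\,(\emptyset,1)\}$. No two of these arcs meet, so $\dia(B)=B$. This does not rule out a more complicated rational formula for the other pseudo-roots. Gelfand, Gelfand, Retakh and Wilson \cite[\S1.4, Example 4]{GGRW} conjectured that the coefficients of $f_{[3]}$ are not rational functions of these three pseudo-roots.
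\end{example}

Retakh and Saks \cite{RS} posed the general problem of describing $\Phi(B)$. Their main theorem describes $\dia(B)$ in any finite modular lattice, and so gives a sufficient condition for a pseudo-root to be rationally generated by $B$. Much less is known about necessary conditions. For $n=2$ it is known that $x_2$ is not a rational function of $x_1$ and $x_{\{1\},2}$; see \cite[Example 1.1]{RS}. The closest work is due to Ramani, who associates to a graph $G$ on $[n]$ the $n$ arcs $(N_G(i),i)$, where $N_G(i)$ is the neighborhood of $i$. He shows in \cite{R1} that their diamond closure contains every arc if and only if $G$ is a cograph, that is, has no induced path on four vertices. In \cite{R2} he proves the same for the rational closure in characteristic zero, using a computer-assisted elimination with $2\times2$ matrices.

In this paper we compute the whole rational closure for sets of any size. Suppose that $\dia(B)$ contains no three-dimensional cube, or that it has at most two components. We prove (Theorem~\ref{thm:main}) that
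$$\Phi(B)=\dia(B),$$
and that $k(B)$ is a free skew field with an explicit basis of pseudo-roots. So for these sets the criterion of Retakh and Saks is necessary as well as sufficient. The hypothesis holds for every connected $B$, for every union of disjoint directed paths, and for every $B$ when $n\le3$. As consequences we settle Example~\ref{ex:GGRW}, obtain upper bounds on $\Phi(B)$ for arbitrary $B$, and classify the generating sets of size $n$ over every field. We do not prove that $\Phi(B)=\dia(B)$ for all $B$. Section~\ref{subsec:remaining} says what is missing.

The proof shows that pseudo-roots in disjoint sublattices behave as if each sublattice had its own copy of the variables. Cohn's theorem on linear matrices turns a rational relation into a subspace of a direct sum with one summand per sublattice. The main new step, Theorem~\ref{thm:split}, replaces this subspace by one that respects the direct sum.

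\section{Preliminaries}

\subsection{Free skew fields}

A square matrix over the free algebra $k\langle y_1,\dots,y_m\rangle$ is \emph{full} if it does not factor through a smaller size. A matrix is \emph{linear} if its entries have degree at most one. We use three standard facts.

\begin{enumerate}
\item[(F1)] The free skew field on $y_1,\dots,y_m$ is obtained from the free algebra by universally inverting the full matrices \cite[\S7.5]{C2}.
\item[(F2)] Every square matrix over the free algebra becomes linear after adding an identity block and performing elementary row and column operations (Higman's linearization; see \cite[\S5.8]{C2}).
\item[(F3)] Let $M_0,\dots,M_m$ be $a\times b$ matrices over $k$. The left kernel of $M_0+\sum M_iy_i$ over the free skew field has dimension
$$\max_Y\Bigl(\dim Y-\dim\sum_{i=0}^mYM_i\Bigr),$$
where $Y$ ranges over the subspaces of the row space $k^a$. This is Cohn's theorem \cite[Corollary 6.3.6]{C1}, in the form given by Fortin and Reutenauer \cite{FR}.
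\end{enumerate}

Elements $b_1,\dots,b_m$ of a division $k$-algebra are \emph{free} if every full matrix becomes invertible under $y_i\mapsto b_i$. By (F2) it is enough to test linear matrices. By (F1), freeness means that the $b_i$ are a basis of a free skew field. In particular no $b_i$ lies in the skew field generated by $k$ and the others.

A full matrix stays full over $k(u)\langle y_1,\dots,y_m\rangle$, where $u$ is a central indeterminate, since it is invertible over the free skew field with $u$ adjoined. Hence elements that are free over $k(u)$ are free over $k$, and $D$ embeds in the free skew field over $k(u)$. By \eqref{eq:diamond} the embedding preserves pseudo-roots. So when proving that a set of pseudo-roots is free we may assume that $k$ is infinite. We do so until the end of Section~\ref{sec:free}.

\subsection{Sublattices of the Boolean lattice}

Let $I$ be a finite set. A \emph{sublattice} $K$ of $2^I$ is a nonempty family closed under union and intersection. It has a least member $\hat0_K$ and a greatest member $\hat1_K$. Write $l\preceq_K m$ if every member of $K$ containing $m$ contains $l$. By Birkhoff's representation (see \cite[\S4.1]{RS}),
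\begin{equation}\label{eq:birkhoff}
K=\{A:\hat0_K\subseteq A\subseteq\hat1_K\text{ and $A$ is a downset for }\preceq_K\}.
\end{equation}
We call $K$ \emph{narrow} if $\hat1_K\setminus\hat0_K$ is a union of two $\preceq_K$-chains. A family $K_1,\dots,K_s$ of sublattices is \emph{admissible} if its members are pairwise disjoint, and either $s\le3$ or all of them are narrow.

An \emph{arc of $K$} is an arc of $2^I$ with both ends in $K$. We say that $K$ is \emph{cover-preserving} if every cover in $K$ is such an arc. The main theorem of Retakh and Saks specializes as follows.

\begin{theorem}[{\cite[Theorem 3.3]{RS}}]\label{thm:RS}
A set of arcs of $2^I$ is diamond-closed if and only if it consists of all the arcs of some pairwise disjoint cover-preserving sublattices.
\end{theorem}

Those sublattices that have at least one arc are the \emph{components} of the set. A \emph{$3$-cube} is an interval $[A,A']$ of $2^I$ with $|A'\setminus A|=3$. A set of arcs is \emph{transversal} if their directions are distinct.

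Let $K$ be cover-preserving. For $l\in\hat1_K\setminus\hat0_K$ let $J_l$ be the least member of $K$ containing $l$. A member of $K$ covered by $J_l$ cannot contain $l$, so it is $J_l\setminus\{l\}$. Let $T(K)$ be the transversal set of the arcs $J_l\to J_l\setminus\{l\}$. Its size is the height of $K$.

\begin{lemma}\label{lem:TK}
Let $K$ be a cover-preserving sublattice.
\begin{enumerate}
\item $\dia(T(K))$ contains every arc of $K$.
\item If $K$ contains no $3$-cube, then $K$ is narrow.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(A,l)$ be an arc of $K$ not in $T(K)$, and use induction on $|A|$. The last step of a maximal chain in $K$ from $J_l$ up to $A\cup\{l\}$ adds some $m\ne l$. Then $A\setminus\{m\}$, $A$ and $(A\setminus\{m\})\cup\{l\}$ lie in $K$. By induction $(A\setminus\{m\},l)$ and $(A\setminus\{m\},m)$ lie in $\dia(T(K))$, and they are the lower pair of a diamond containing $(A,l)$.

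(2) If $K$ is not narrow, Dilworth's theorem gives three pairwise incomparable elements $a,b,c$. The union $A$ of $J_a\setminus\{a\}$, $J_b\setminus\{b\}$ and $J_c\setminus\{c\}$ contains none of them, and $[A,A\cup\{a,b,c\}]\subseteq K$.
\end{proof}

\subsection{An example: transversal sets are free}

The next fact comes from expanding pseudo-roots around a scalar point, as in \cite[\S3]{R2}.

\begin{proposition}\label{prop:transversal}
The pseudo-roots of a transversal set of arcs are free.
\end{proposition}

\begin{proof}
Let $H$ be the free skew field on $y_1,\dots,y_n$, let $\epsilon$ be central, and choose distinct $\lambda_i\in k$. We claim that if $b_i\in H[[\epsilon]]$ has constant term $y_i$ for each $i$, then the $\lambda_i+\epsilon b_i$ are free in $H((\epsilon))$.

A full matrix evaluated at the $b_i$ is invertible modulo $\epsilon$, hence invertible. So by (F1), $y_i\mapsto b_i$ extends to a homomorphism $H\to H[[\epsilon]]$. Its extension to $H[\epsilon]$ preserves lowest terms, and therefore extends to $H(\epsilon)\to H((\epsilon))$. If $M$ is full, then $M(\lambda+\epsilon y)$ is invertible over $H(\epsilon)$, because it is invertible at $\epsilon=1$. Its image is $M(\lambda+\epsilon b)$, which proves the claim.

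We may therefore identify $x_i$ with $\lambda_i+\epsilon y_i$. By \eqref{eq:diamond} and induction on $|A|$, we have $x_{A,i}=\lambda_i+\epsilon b_{A,i}$ where $b_{A,i}$ has constant term $y_i$, since the conjugating element has the nonzero scalar constant term $\lambda_i-\lambda_j$. Extend the given set to one arc in each direction and apply the claim again.
\end{proof}

\section{Split subspaces of a direct sum}\label{sec:split}

In this section $E=E_1\oplus\dots\oplus E_s$ is a finite-dimensional vector space over an extension field of $k$. A subspace $X$ is \emph{split} if $X=\bigoplus_j(X\cap E_j)$.

Let $K_1,\dots,K_s$ be sublattices of $2^I$. A \emph{system of type $(K_1,\dots,K_s)$} is a family $(F_l)_{l\in I}$ of split subspaces such that, for each $j$:
\begin{itemize}
\item $F_l\cap E_j=0$ if $l\in\hat0_{K_j}$;
\item $E_j\subseteq F_l$ if $l\notin\hat1_{K_j}$;
\item $F_l\cap E_j\subseteq F_m$ if $l\preceq_{K_j}m$.
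\end{itemize}
Given a system, put
$$\varphi(X)=\sum_{l\in I}\dim(X\cap F_l).$$
If $X\subseteq X'$ are split, the subspaces $(F_l\cap X'+X)/X$ form a system of the same type in $X'/X$. Its function is $Y/X\mapsto\varphi(Y)-\varphi(X)$.

A real function $\psi$ on subspaces is \emph{supermodular} if $\psi(X+Y)+\psi(X\cap Y)\ge\psi(X)+\psi(Y)$. For example, $X\mapsto\dim(X\cap F)$ is supermodular for any $F$. We call $\psi$ \emph{invariant} if it is unchanged by the maps that multiply each $E_j$ by a nonzero scalar from $k$. Since $k$ is infinite, a subspace fixed by all these maps is split. All functions in this section are assumed to take finitely many values.

\begin{theorem}\label{thm:split}
Consider a system of admissible type and an invariant supermodular function $\psi$, and put $\Psi=\psi+\varphi$. For every subspace $\Theta\subseteq E$ there is a split subspace $X$ with
$$\Psi(X)\ge\Psi(\Theta)+\dim\bigl((X+\Theta)/\Theta\bigr).$$
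\end{theorem}

The proof uses filtrations of Harder--Narasimhan type \cite{HN}. The \emph{density} of $\Theta$ in $E\ne0$ is $\rho=\dim\Theta/\dim E$. We call $\Theta$ \emph{stable} if $\dim(\Theta\cap Y)<\rho\dim Y$ for every split $Y$ other than $0$ and $E$. The first two lemmas are routine, and the third is the heart of the argument.

\begin{lemma}\label{lem:filtration}
If $\psi$ is supermodular and $0=Y_0\subseteq\dots\subseteq Y_r=E$, then
$$\psi(\Theta)-\psi(0)\le\sum_{i=1}^r\bigl(\psi(Y_{i-1}+\Theta\cap Y_i)-\psi(Y_{i-1})\bigr).$$
\end{lemma}

\begin{proof}
Supermodularity, applied to $\Theta\cap Y_i$ and $Y_{i-1}$, shows that the $i$th term is at least $\psi(\Theta\cap Y_i)-\psi(\Theta\cap Y_{i-1})$.
\end{proof}

\begin{lemma}\label{lem:psi}
If $\psi$ is invariant and supermodular, $\psi(0)=0$, and $\Theta$ is stable of density $\rho$, then $\psi(\Theta)\le\rho\,\psi(E)$.
\end{lemma}

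\begin{proof}
Let $\mu_1$ be the maximum of $\psi(Y)/\dim Y$ over $Y\neq0$. By supermodularity the subspaces attaining it are closed under sums. The largest one, $Y_1$, is split because $\psi$ is invariant. Repeating in $E/Y_1$ gives split subspaces $0=Y_0\subset\dots\subset Y_r=E$ and numbers $\mu_1>\dots>\mu_r$ such that
$$\psi(Y)-\psi(Y_{i-1})\le\mu_i\dim(Y/Y_{i-1})\qquad\text{for }Y\supseteq Y_{i-1},$$
with equality for $Y=Y_i$. Put $d_i=\dim(\Theta\cap Y_i)-\rho\dim Y_i$, so that $d_i\le0$ and $d_0=d_r=0$. By Lemma~\ref{lem:filtration},
$$\psi(\Theta)-\rho\,\psi(E)\le\sum_{i=1}^r\mu_i(d_i-d_{i-1})=\sum_{i=1}^{r-1}(\mu_i-\mu_{i+1})d_i\le0.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:graded}
Suppose that $E=\bigoplus_{A\subseteq I}E_A$ and $F_l=\bigoplus_{A\not\ni l}E_A$. Call a subspace homogeneous if it is a sum of subspaces of the $E_A$. If $\Theta$ has density $\rho$ and $\dim(\Theta\cap Y)\le\rho\dim Y$ for every homogeneous $Y$, then
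\begin{equation}\label{eq:key}
\varphi(\Theta)\le\rho\,\varphi(E)-\rho(1-\rho)\dim E .
\end{equation}
\end{lemma}

\begin{proof}
Let $E^c$ be the sum of the $E_A$ with $|I\setminus A|=c$, and let $G_c=\bigoplus_{d\ge c}E^d$. Let $\Theta^c$ be the projection of $\Theta\cap G_c$ to $E^c$. Lemma~\ref{lem:filtration} gives $\varphi(\Theta)\le\sum_c\varphi(\Theta^c)$.

Fix $c$. For $X\subseteq E^c$ put
$$\omega(X)=\varphi(X)-(c+\rho)\dim X+\dim(X\cap\Theta^c),$$
and let $X$ be a maximizer of $\omega$ of least dimension. We claim that $X$ is homogeneous.

Fix $l\in I$ and let $F_l'=\bigoplus_{A\ni l}E_A$. Let $\tau$ be the identity on $F_l$ and a scalar other than $0$ and $1$ on $F_l'$. Then $X^-=X\cap\tau X$ equals $(X\cap F_l)\oplus(X\cap F_l')$, and $X^+=X+\tau X$ is the sum of the projections of $X$ to $F_l$ and $F_l'$. Put $\kappa=\dim X-\dim X^-=\dim X^+-\dim X$. We have
\begin{align*}
\dim(X^+\cap F_m)+\dim(X^-\cap F_m)&\ge2\dim(X\cap F_m)\qquad(m\ne l),\\
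\dim(X^+\cap F_l)+\dim(X^-\cap F_l)&=2\dim(X\cap F_l)+\kappa,\\
\dim(X^+\cap\Theta^c)+\dim(X^-\cap\Theta^c)&\ge2\dim(X\cap\Theta^c)-\kappa .
\end{align*}
The first line holds by supermodularity, since $\tau F_m=F_m$. The second holds because $X^+\cap F_l$ has dimension $\dim X-\dim(X\cap F_l')$. The third holds because $X^-\subseteq X\subseteq X^+$. Adding, we get $\omega(X^+)+\omega(X^-)\ge2\omega(X)$. So $X^-$ is also a maximizer, and $X=X^-$. As this holds for every $l$, the claim follows.

Now $\varphi(X)=c\dim X$. The hypothesis, applied to $Y=X\oplus G_{c+1}$, gives
$$\omega(X)=\dim(X\cap\Theta^c)-\rho\dim X\le\rho\dim G_{c+1}-\dim(\Theta\cap G_{c+1}).$$
Since $\omega(\Theta^c)\le\omega(X)$, it follows that
$$\varphi(\Theta^c)\le(c-1+\rho)\dim\Theta^c+\rho\dim G_{c+1}-\dim(\Theta\cap G_{c+1}).$$
Sum over $c\ge0$, using $\sum_c c\dim\Theta^c=\sum_{c\ge1}\dim(\Theta\cap G_c)$ and $\varphi(E)=\sum_{c\ge1}\dim G_c$. The result is $\varphi(\Theta)\le\rho\,\varphi(E)-(1-\rho)\dim\Theta$, which is \eqref{eq:key}.
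\end{proof}

\begin{lemma}\label{lem:stable}
In a system of admissible type, every stable subspace satisfies \eqref{eq:key}.
\end{lemma}

\begin{proof}
We first show that each $E_j$ has a basis in which every $F_l\cap E_j$ is a coordinate subspace. If $K_j$ is narrow, these subspaces lie on two chains, and two chains of subspaces always have such a basis.

Suppose instead that $s\le3$. The projections $\Theta\to E_j$ form a representation of a star-shaped quiver with at most three arms. A nontrivial decomposition of it would give $E=E'\oplus E''$ with $E',E''$ split and nonzero, and $\Theta=(\Theta\cap E')\oplus(\Theta\cap E'')$. This contradicts stability, so the representation is indecomposable. By Gabriel's theorem \cite{Gab} its dimension vector is a positive root of $A_2$, $A_3$ or $D_4$. Hence $\dim E_j\le1$ for all $j$, and any basis will do.

For a basis vector $v\in E_j$ put $A(v)=\{l\in I:v\notin F_l\}$. By \eqref{eq:birkhoff} and the definition of a system, $A(v)\in K_j$. Let $E_A$ be spanned by the basis vectors with $A(v)=A$. Since the $K_j$ are disjoint, each $E_A$ lies in a single $E_j$. So homogeneous subspaces are split, and Lemma~\ref{lem:graded} applies.
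\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Construct split subspaces $0=X_0\subset\dots\subset X_r=E$ as follows. Choose $X_i$ so that the density $\rho_i$ of $(X_{i-1}+\Theta\cap X_i)/X_{i-1}$ in $X_i/X_{i-1}$ is as large as possible, and subject to this choose $X_i$ minimal. Each of these subspaces is then stable, and $\rho_1\ge\dots\ge\rho_r$. Put $N_i=\dim(X_i/X_{i-1})$ and $\beta=\sum_i\rho_i(1-\rho_i)N_i$.

Apply Lemma~\ref{lem:filtration} to $\Psi$, and then Lemmas~\ref{lem:psi} and~\ref{lem:stable} in each $X_i/X_{i-1}$. This gives
$$\Psi(\Theta)\le\Psi(0)+\sum_{i=1}^r\rho_i\bigl(\Psi(X_i)-\Psi(X_{i-1})\bigr)-\beta=\sum_{i=0}^rp_i\Psi(X_i)-\beta,$$
where $p_i=\rho_i-\rho_{i+1}$, $\rho_0=1$ and $\rho_{r+1}=0$. The $p_i$ are nonnegative and sum to $1$. Also $\dim((X_i+\Theta)/\Theta)=\sum_{h\le i}(1-\rho_h)N_h$, and the average of this quantity with the weights $p_i$ is $\beta$. So some $X_i$ satisfies the required inequality.
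\end{proof}

\section{Free sets of pseudo-roots}\label{sec:free}

Proposition~\ref{prop:transversal} allows one arc in each direction. We now allow one arc in each direction for each sublattice.

\begin{theorem}\label{thm:free}
Let $I\subseteq[n]$ and let $K_1,\dots,K_s$ be an admissible family of sublattices of $2^I$. For each $j$ let $T_j$ be a transversal set of arcs of $2^{[n]}$, all of whose ends $A$ satisfy $A\cap I\in K_j$. Then the pseudo-roots of $T_1\cup\dots\cup T_s$ are free.
\end{theorem}

We need two facts about spaces of polynomials. Dimensions are taken over $k(t)$ unless another field is indicated.

\begin{lemma}\label{lem:rank}
If $R\subseteq k[t]^N$ is a finite-dimensional $k$-subspace, then
$$\dim k(t)R\le\dim_kR-\dim_k(R\cap tR).$$
\end{lemma}

\begin{proof}
Let $C$ be a complement of $R\cap tR$ in $R$. The finitely generated module $Q=k[t]R/k[t]C$ satisfies $tQ=Q$, so it is a torsion module. Hence $C$ spans $k(t)R$.
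\end{proof}

\begin{lemma}\label{lem:nullity}
Let $W\subseteq k[t]^N$ be a finite-dimensional $k$-subspace, and let $\pi_1,\dots,\pi_n$ be coordinate projections of $k(t)^N$. Let $\nu$ be the dimension of the left $D$-space
$$\{g\in D\otimes_kW:(\pi_lg)(x_l)=0\text{ for all }l\}.$$
Then $\nu$ is the maximum of
$$\dim_k(W\cap\Theta)-\sum_l\dim\pi_l\Theta$$
over the subspaces $\Theta\subseteq k(t)^N$. The maximum is attained by a $\Theta$ that is spanned by $W\cap\Theta$.
\end{lemma}

\begin{proof}
Fix $\Theta$ and a $k$-basis $(w_i)$ of $W\cap\Theta$. The matrix with rows $(\pi_lw_i)(x_l)$ has rank at most $\dim\pi_l\Theta$ over $k(x_l)$. So the equations impose at most $\sum_l\dim\pi_l\Theta$ conditions on $D\otimes(W\cap\Theta)$, and $\nu$ is at least the stated maximum.

Conversely, let $d$ bound the degrees in $W$. Let $P_l$ and $P_l'$ be the spaces of polynomial vectors in the image of $\pi_l$ of degree at most $d$ and at most $d-1$. We have $(\pi_lg)(x_l)=0$ if and only if $\pi_lg=r_l\cdot(t-x_l)$ for some $r_l\in D\otimes P_l'$, and then $r_l$ is unique. So $\nu$ is the dimension of the left kernel of the linear matrix
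$$(g,(r_l))\longmapsto(\pi_lg-tr_l+r_lx_l)_l,$$
whose coefficients are maps $W\oplus\bigoplus P_l'\to\bigoplus P_l$.

Let $Y$ attain the maximum in (F3), and let $R_l$ be its projection to $P_l'$. The sum of the images of $Y$ is $YM_0+\bigoplus R_l$, where $M_0$ is the constant term. Hence
$$Y_0=\{(w,(r_l))\in Y:\pi_lw-tr_l\in R_l\text{ for all }l\}$$
has $k$-dimension $\nu+\sum\dim_kR_l$. Let $W_0$ be the projection of $Y_0$ to $W$. An element of $Y_0$ with $w=0$ has $tr_l\in R_l\cap tR_l$ for all $l$. By Lemma~\ref{lem:rank}, therefore,
$$\dim_kW_0\ge\nu+\sum_l\dim k(t)R_l .$$
Finally $\pi_lW_0\subseteq R_l+tR_l$, so $\Theta=k(t)W_0$ attains the value $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Let $L=L_0+\sum_eL_ey_e$ be a full linear $q\times q$ matrix with one variable for each $e\in\bigcup T_j$. Let $\nu$ be the dimension of its left kernel after the substitution $y_e\mapsto x_e$. We must show that $\nu=0$.

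\emph{Step 1: a space of polynomials.} Write $f_A=t^{|A|}-\sigma_At^{|A|-1}+\cdots$, with $\sigma_\emptyset=0$. Then $x_{A,i}=\sigma_{A\cup\{i\}}-\sigma_A$. Let $\VV_j$ be the set of ends of arcs of $T_j$. These sets are disjoint, and we denote their union by $\VV$. The substituted matrix is
$$L_0+\sum_{A\in\VV}\sigma_AC_A,$$
where the $C_A$ are scalar matrices with $\sum_{A\in\VV_j}C_A=0$ for each $j$.

Let $E_j=\bigoplus_{A\in\VV_j}k(t)^q$ and $E=\bigoplus E_j$. Let $\pi_l$ be the projection to the summands with $l\in A$. The subspaces $F_l=\ker\pi_l$, $l\in I$, form a system of type $(K_1,\dots,K_s)$.

Consider families $g=(g_A)_{A\in\VV}$ of polynomial row vectors
$$g_A=a_At^{|A|}+b_At^{|A|-1}+\cdots$$
over $k$, with $b_\emptyset=0$. Define three $k$-spaces of such families:
\begin{itemize}
\item $W^+$ consists of the $g$ for which $a_A$ is constant on each $\VV_j$;
\item $W$ consists of the $g$ for which all $a_A$ equal one vector $a$, and $aL_0=\sum_Ab_AC_A$;
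\item $W^-=\{g\in W^+:tg\in W^+\}$.
\end{itemize}
For $g\in W^-$ all $a_A$ vanish and $b_A$ is constant on each $\VV_j$. Thus $W^-\subseteq W\subseteq W^+$.

An element $g\in D\otimes W$ satisfies $(\pi_lg)(x_l)=0$ for all $l$ if and only if $g_A=af_A$ for all $A$. In that case $b_A=-a\sigma_A$, and the last equation defining $W$ says that $a$ is in the left kernel of the substituted matrix. So Lemma~\ref{lem:nullity} gives a subspace $\Theta$, spanned by $W\cap\Theta$, with
\begin{equation}\label{eq:theta}
\nu=\dim_k(W\cap\Theta)-\sum_{l=1}^n\dim\pi_l\Theta .
\end{equation}

\emph{Step 2: comparing $W$ with $W^+$.} For a subspace $X\subseteq E$ let $\overline X$ be the image of $W^+\cap X$ in $W^+/W^-$. We claim that $\dim_k\overline X\le\dim X$.

Suppose that $g^1,\dots,g^m\in W^+$ satisfy $\sum c_i(t)g^i=0$, where the $c_i$ are polynomials, not all zero, of maximum degree $d$. Let $\gamma_i$ be the coefficient of $t^d$ in $c_i$, and put $g=\sum\gamma_ig^i$. Then the polynomial $tg=\sum t(\gamma_i-t^{-d}c_i)g^i$ is a combination of the $g^i$ with coefficients in $k[t^{-1}]$. It therefore lies in $W^+$, and $g\in W^-$. This proves the claim.

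For $X=\Theta$ equality holds. Indeed $R=W^+\cap\Theta$ spans $\Theta$, and multiplication by $t$ maps $W^-\cap\Theta$ bijectively onto $R\cap tR$, so Lemma~\ref{lem:rank} applies.

Put $\delta(X)=\dim_k(W^+\cap X)-\dim_k(W\cap X)$. This is the dimension of the image of $\overline X$ in $W^+/W$. Since $\overline X$ and $\overline\Theta$ both lie in $\overline{X+\Theta}$,
\begin{equation}\label{eq:delta}
\delta(X)\le\delta(\Theta)+\dim_k\overline{X+\Theta}-\dim_k\overline\Theta\le\delta(\Theta)+\dim\bigl((X+\Theta)/\Theta\bigr).
\end{equation}

\emph{Step 3: splitting.} Let $\Psi(X)=\dim_k(W^+\cap X)-\sum_{l=1}^n\dim\pi_lX$. Then $\Psi=\psi+\varphi$, where
$$\psi(X)=\dim_k(W^+\cap X)+\sum_{l\notin I}\dim(X\cap\ker\pi_l)-n\dim X .$$
This function is supermodular. It is invariant because $W^+$ and the $\ker\pi_l$ are direct sums of their intersections with the $E_j$. Theorem~\ref{thm:split}, together with \eqref{eq:theta} and \eqref{eq:delta}, gives a split $X$ with
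\begin{equation}\label{eq:X}
\dim_k(W\cap X)-\sum_l\dim\pi_lX=\Psi(X)-\delta(X)\ge\Psi(\Theta)-\delta(\Theta)=\nu .
\end{equation}

\emph{Step 4: separating the variables.} Take the free skew field on generators indexed by $[n]\times[s]$, and replace each arc $(A,i)\in T_j$ by the arc $(A\times\{j\},(i,j))$. The new arcs form a transversal set. By Proposition~\ref{prop:transversal}, $L$ becomes invertible when their pseudo-roots are substituted.

Step 1 describes the left kernel of this new matrix by the same space $W$. The only change is that the generator indexed by $(l,j)$ is paired with the projection $\pi_{l,j}$ to the summands with $l\in A\in\VV_j$. So Lemma~\ref{lem:nullity} gives
$$0\ge\dim_k(W\cap X)-\sum_{l,j}\dim\pi_{l,j}X .$$
Since $X$ is split, $\sum_j\dim\pi_{l,j}X=\dim\pi_lX$. By \eqref{eq:X}, $\nu=0$.
\end{proof}

\section{Rational closure in the Boolean lattice}

From now on $k$ is again an arbitrary field.

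\subsection{When rational closure equals diamond closure}

\begin{theorem}\label{thm:main}
Let $B$ be a set of arcs of $2^{[n]}$, and let $K_1,\dots,K_s$ be the components of $\dia(B)$. Suppose that no $K_j$ contains a $3$-cube, or that $s\le2$. Then:
\begin{enumerate}
\item $\Phi(B)=\dia(B)$.
\item $k(B)$ is a free skew field, and the pseudo-roots of $T(K_1)\cup\dots\cup T(K_s)$ are a basis. Its rank is the sum of the heights of the $K_j$.
\end{enumerate}
Statement (2) also holds whenever $s=3$.
\end{theorem}

We deduce (1) from freeness by adjoining one more zero. For $A\subseteq A'$ let $f_{A'}/f_A$ denote the polynomial $h$ with $f_{A'}=hf_A$.

\begin{proposition}\label{prop:separate}
Let $I\subseteq[n]$, and let $K_1,\dots,K_s$ be an admissible family of cover-preserving sublattices of $2^I$. Put $\widehat K_j=\{A\subseteq[n]:A\cap I\in K_j\}$, and suppose that each arc of $B$ is an arc of some $\widehat K_j$. If $A\subseteq A'$ lie in different $\widehat K_j$, then some coefficient of $f_{A'}/f_A$ is not in $k(B)$.
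\end{proposition}

\begin{proof}
Each $\widehat K_j$ is a cover-preserving sublattice of $2^{[n]}$. Put $T=\bigcup_jT(\widehat K_j)$. By Lemma~\ref{lem:TK}, $k(B)\subseteq k(T)$.

Adjoin a new free generator $x_{n+1}$, and put $z=x_{A,n+1}$ and $z'=x_{A',n+1}$. The two new arcs belong to different members of the family, and their direction is new. So Theorem~\ref{thm:free}, applied in $2^{[n+1]}$, shows that $z$, $z'$ and the pseudo-roots of $T$ are free. In particular $z'$ is not in the skew field generated by $k(B)$ and $z$.

Let $h=f_{A'}/f_A$. The polynomial $(t-z')hf_A=f_{A'\cup\{n+1\}}$ is a left multiple of $(t-z)f_A$. Hence $(t-z')h$ vanishes at $z$, that is, $h(z)z=z'h(z)$. Moreover $h(z)\ne0$, since otherwise $f_{A'}$ would vanish at $x_{n+1}$. So $z'=h(z)zh(z)^{-1}$, and the coefficients of $h$ cannot all lie in $k(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
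By Theorem~\ref{thm:RS} and Lemma~\ref{lem:TK}, the family $K_1,\dots,K_s$ is admissible and $k(B)=k(\bigcup T(K_j))$. So (2) is Theorem~\ref{thm:free} with $I=[n]$. The same argument applies when $s=3$.

For (1), let $e$ be an arc $A'\to A$ outside $\dia(B)$. Then $A$ and $A'$ do not lie in the same $K_j$. If neither lies in any $K_j$, add the sublattice $\{A,A'\}$ to the family. The family remains admissible, so $x_e$ and the basis in (2) together are free, and $x_e\notin k(B)$.

Otherwise at most one end of $e$ lies in no $K_j$, and we add that end, if there is one, as a one-element sublattice. The family again remains admissible. Proposition~\ref{prop:separate}, applied to $f_{A'}/f_A=t-x_e$, gives $x_e\notin k(B)$.
\end{proof}

\begin{example}
Let $B$ be any union of vertex-disjoint directed paths. Its pseudo-roots are free, and they rationally generate no other pseudo-root $x_e$. For instance, the $2^{n-1}$ conjugates $x_{A,n}$ of $x_n$ are free. A symmetric chain decomposition of $2^{[n]}$ gives a free set of $2^n-\binom{n}{\lfloor n/2\rfloor}$ pseudo-roots.
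\end{example}

\subsection{Consequences}

In \cite{GGRW} a set $B$ is called \emph{sufficient} if $\dia(B)$ contains a directed path from $[n]$ to $\emptyset$.

\begin{corollary}
Suppose that $\dia(B)$ contains no $3$-cube or is connected. Then the coefficients of $f_{[n]}$ lie in $k(B)$ if and only if $B$ is sufficient. In particular, the conjecture in Example~\ref{ex:GGRW} is true.
\end{corollary}

\begin{proof}
A directed path from $[n]$ to $\emptyset$ gives a factorization of $f_{[n]}$ into linear factors. If $\dia(B)$ has no such path, then $\emptyset$ and $[n]$ do not lie in the same component. Add them as one-element sublattices where necessary, and apply Proposition~\ref{prop:separate}.
\end{proof}

The next result places no restriction on $\dia(B)$ itself. For $I\subseteq[n]$ put
$$B|_I=\{(A\cap I,i):(A,i)\in B,\ i\in I\}.$$
This projection was used for the diamond closure in \cite{R1}.

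\begin{corollary}\label{cor:projection}
Let $B$ be any set of arcs. If the diamond closure of $B|_I$ in $2^I$ contains no $3$-cube, then $\Phi(B)|_I\subseteq\dia(B|_I)$.
\end{corollary}

\begin{proof}
The components of $\dia(B|_I)$ and the remaining one-element sublattices partition $2^I$ into narrow sublattices $K_j$. Each arc of $B$ is an arc of some $\widehat K_j$. If an arc has direction in $I$ and its projection is not in $\dia(B|_I)$, then its ends lie in different $\widehat K_j$. Now apply Proposition~\ref{prop:separate}.
\end{proof}

For sets coming from graphs and $k$ of characteristic zero, the following is the main result of \cite{R2}.

\begin{corollary}
Let $|B|\le n$. Then $k(B)=D$ if and only if $B=\{(N_G(i),i):i\in[n]\}$ for a cograph $G$ on $[n]$.
\end{corollary}

\begin{proof}
If $G$ is a cograph, then $\dia(B)$ contains every arc by \cite[Theorem 1.1]{R1}.

Conversely, suppose $k(B)=D$. By Corollary~\ref{cor:projection}, $B|_I$ is never a union of disjoint directed paths, unless it contains every arc of $2^I$. Taking $|I|=1$ shows that every direction occurs, so $B=\{(A_i,i):i\in[n]\}$. If $j\in A_i$ and $i\notin A_j$, then $B|_{\{i,j\}}$ is a directed path, which is impossible. So the $A_i$ are the neighborhoods of a graph $G$. If $I$ induces a path on four vertices in $G$, then $B|_I$ consists of four disjoint arcs, which is again impossible.
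\end{proof}

\subsection{The remaining case}\label{subsec:remaining}

We conjecture that both conclusions of Theorem~\ref{thm:main} hold for every $B$. The theorem leaves open the sets whose diamond closure has at least three components, one of which contains a $3$-cube.

Beyond disjointness, admissibility is used only in Lemma~\ref{lem:stable}. So the full conjecture would follow if \eqref{eq:key} held for every stable subspace of every system whose sublattices are pairwise disjoint. The difficulty is that three incomparable directions allow the subspaces $F_l\cap E_j$ to be, for example, three distinct lines in a plane. The grading needed in Lemma~\ref{lem:graded} then does not exist. We have neither a proof of \eqref{eq:key} nor a counterexample in that generality.

\begin{thebibliography}{99}

\bibitem{C1} P. M. Cohn, \emph{Skew Fields: Theory of General Division Rings}, Cambridge University Press, 1995.

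\bibitem{C2} P. M. Cohn, \emph{Free Ideal Rings and Localization in General Rings}, Cambridge University Press, 2006.

\bibitem{FR} M. Fortin and C. Reutenauer, \emph{Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank}, S\'em. Lothar. Combin. 52 (2004), Art. B52f.

\bibitem{Gab} P. Gabriel, \emph{Unzerlegbare Darstellungen I}, Manuscripta Math. 6 (1972), 71--103.

\bibitem{GGRW} I. Gelfand, S. Gelfand, V. Retakh and R. L. Wilson, \emph{Factorizations of polynomials over noncommutative algebras and sufficient sets of edges in directed graphs}, arXiv:math/0509260.

\bibitem{GR} I. Gelfand and V. Retakh, \emph{Noncommutative Vieta theorem and symmetric functions}, The Gelfand Mathematical Seminars 1993--1995, Birkh\"auser, 1996, 93--100.

\bibitem{GRW} I. Gelfand, V. Retakh and R. L. Wilson, \emph{Quadratic linear algebras associated with factorizations of noncommutative polynomials and noncommutative differential polynomials}, Selecta Math. (N.S.) 7 (2001), 493--523.

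\bibitem{HN} G. Harder and M. S. Narasimhan, \emph{On the cohomology groups of moduli spaces of vector bundles on curves}, Math. Ann. 212 (1975), 215--248.

\bibitem{LL} T. Y. Lam and A. Leroy, \emph{Wedderburn polynomials over division rings, I}, J. Pure Appl. Algebra 186 (2004), 43--76.

\bibitem{R1} M. Ramani, \emph{Cographs and minimum diamond-generating edge sets in Boolean lattices}, arXiv:2607.19048.

\bibitem{R2} M. Ramani, \emph{A matrix-degree obstruction to rational generation of Boolean-lattice pseudo-roots}, arXiv:2607.20248.

\bibitem{RS} V. Retakh and M. Saks, \emph{On the rational relationships among pseudo-roots of a non-commutative polynomial}, arXiv:2001.04856.

\end{thebibliography}

\end{document}
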